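\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\p}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fG}{\mathfrak G}
\newcommand{\HH}{\mathbb H}
\newcommand{\bH}{\mathbf H}
\newcommand{\bong}[1]{{\prec}\,#1\,{\succ}}

\begin{document}

\title[Universality of arbitrary dyadic lattices]{On $n$-universality and testing sets for arbitrary quadratic lattices over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
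Let $M$ be a quadratic lattice over a dyadic local field, not assumed integral, and let $n\ge1$. We decide when $M$ represents all integral lattices of rank $n$. This gives a closed formula for the least $k$ such that $M$ represents all lattices of rank $n$ with norm in $\p^k$. We then treat arbitrary families of lattices. We show that $M$ represents a lattice $N$ as soon as it represents those sublattices of $N$ which, up to scaling, are sums of hyperbolic planes and one lattice from a fixed finite list in rank at most $4$. The number $4$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

An integral quadratic form is called $n$-universal if it represents every integral form in $n$ variables. Over non-dyadic local fields these forms were classified by Xu and Zhang \cite{XZ} for $n=1$ and by He, Hu and Xu \cite{HHX} for $n\ge2$. Over general dyadic fields the problem was solved by Beli \cite{B20} for $n=1$ and by He and Hu \cite[Theorem 1.1]{HH} for $n\ge2$; see also \cite[\S4]{B20}. Both solutions rest on Beli's theory of bases of norm generators (BONGs). He obtained the corresponding criteria for classic $n$-universal lattices \cite{He22} and $n$-ADC lattices \cite{He25}, and Hu and Lourdeaux \cite{HL} studied the hermitian analogue.

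In these criteria for quadratic lattices, the representing lattice $M$ belongs to the family that it has to represent. This is a strong restriction: in \cite{HH} it forces $M$ to begin with about $n/2$ hyperbolic planes. Yet every lattice of rank at least $n+3$ represents all $n$-ary lattices with norm in $\p^k$ once $k$ is large, and \cite{HH} only tells whether one may take for $\p^k$ the norm of $M$ itself. For $n=1$, an upper bound for the least $k$ was proved by Kala, Man, Visser and Yatsyna \cite[Proposition 3.4]{KMVY} on the way to an explicit Tartakowsky theorem.

In this paper we remove the integrality hypothesis from the theorem of He and Hu, and so determine the least $k$ for all $M$ and $n$ (Theorem \ref{thm:main} and Corollary \ref{cor:u}). We then allow the family of represented lattices to be arbitrary as well (Theorems \ref{thm:basic} and \ref{thm:test}).

\medskip
\noindent{\bf Notation and terminology.} Let $F$ be a finite extension of $\mathbb Q_2$, with valuation ring $\cO$, maximal ideal $\p=\pi\cO$ and normalized valuation $\ord$. Put $e=\ord2$. We follow \cite{OM} for quadratic spaces and lattices, which are always nondegenerate. The scale, norm and dual of $L$ are $\fs L$, $\fn L$ and $L^\#$, and $L^{(c)}$ is $L$ scaled by $c$. We call $L$ \emph{integral} if $\fn L\subseteq\cO$. We write $N\to M$ if $M$ represents $N$, and likewise for spaces. Let $\HH$ be the hyperbolic plane over $F$, let $A(0,0)$ be the lattice with form $2xy$, and let $\bH$ be the lattice with form $xy$.

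For $c\in F^\times$ let $d(c)=\ord(c^{-1}\mathfrak d(c))$, where $\mathfrak d$ is the quadratic defect, and fix a unit $\Delta$ with $d(\Delta)=2e$. We use the following facts \cite[\S1.1]{B20}. The values of $d$ are $0,1,3,\dots,2e-1,2e,\infty$, and $d(c)=0$ exactly when $\ord c$ is odd. The \emph{domination principle} $d(ab)\ge\min\{d(a),d(b)\}$ holds. If $d(c)<2e$, there is a unit $c^\#$ with $d(c^\#)=2e-d(c)$ and Hilbert symbol $(c,c^\#)=-1$.

A lattice, \emph{integral or not}, will be called \emph{$n$-universal} if it represents all integral lattices of rank $n$. A space is $n$-universal if it represents all spaces of dimension $n$. This means that its dimension is at least $n+3$, or $n=2$ and it is $\HH^2$, or $n=1$ and it is isotropic \cite[\S2]{HHX}.

Let $M\cong\bong{a_1,\dots,a_m}$ relative to a good BONG. Let $R_i=\ord a_i$ and $\alpha_i$ be Beli's invariants (see Section \ref{sec:bong}), with $\alpha_0=\alpha_m=\infty$. Put
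\[
V_i=[a_1,\dots,a_i],\qquad D_i=(-1)^{\lfloor i/2\rfloor}a_1\cdots a_i .
\]
For even $i$ put $\delta_i=\min\{d(D_i),\alpha_i,2e\}$, so that $\delta_0=2e$. Define
\[
T_i=\begin{cases}R_i+\delta_i&\text{if $i$ is even},\\ R_i+2e-\delta_{i-1}&\text{if $i$ is odd}.\end{cases}
\]
Finally, for a space $V$ of dimension $2r$ with $D=(-1)^r\det V$, put
\[
\mu(V)=\begin{cases}2e+1-d(D)&\text{if }d(D)<2e,\\ 1&\text{if $V\cong\HH^r$ or $\HH^{r-1}\perp[1,-\Delta]$},\\ 0&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $M$ be any lattice, let $n\ge1$, and put $j=2\lfloor n/2\rfloor$. Then $M$ is $n$-universal if and only if $FM$ is $n$-universal and the following conditions hold.
\begin{itemize}
\item[(i)] $T_{j+1}\le0$ or $T_{j+1}+T_{j+2}\le0$.
\item[(ii)] Either $T_{j+2}\le0$, or $T_{j+2}=1$ and $V_{j+1}\cong\HH^{j/2}\perp[\varepsilon]$ for some unit $\varepsilon$.
\item[(iii)] $R_{j+3}\le\mu(V_{j+2})$, unless $j\le2$ and $V_{j+2}$ is hyperbolic.
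\item[(iv)] If $n$ is odd and $p\in\{0,1\}$ is the parity of $\ord D_{n+2}$, then
\begin{itemize}
\item[(1)] $R_{n+2}+\min\{2e,\delta_{n+1}+\alpha_{n+2}\}\le2e+p$, unless $n=1$ and $V_2$ is isotropic;
\item[(2)] $R_{n+3}\le2e+p$, unless $n=1$ and $V_2$ or $V_3$ is isotropic.
\end{itemize}
\end{itemize}
\end{thm}

For integral $M$ this characterizes the same lattices as \cite[Theorem 1.1]{HH} and \cite[Theorem 2.1]{B20}. Since $M$ is arbitrary, we may now scale it. When $FM$ is $n$-universal, let $u_n(M)$ be the least integer $k$ such that $M$ represents all lattices $N$ of rank $n$ with $\fn N\subseteq\p^k$.

\begin{cor}\label{cor:u}
Suppose that $FM$ is $n$-universal. For $z\in\mathbb Z$ and odd $n$, let $z^*$ be the member of $\{z-1,z\}$ which is not congruent to $p$ modulo $2$. Put
\begin{align*}
k_1&=\min\{T_{j+1},\lceil(T_{j+1}+T_{j+2})/2\rceil\},\\
k_2&=\begin{cases}T_{j+2}-1&\text{if $V_{j+1}$ has Witt index $j/2$ and $T_{j+2}+\ord D_{j+1}$ is odd},\\ T_{j+2}&\text{otherwise},\end{cases}\\
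k_3&=R_{j+3}-\mu\big(V_{j+2}^{(\pi a_{j+3})}\big),\\
k_4&=\big(R_{n+2}+\min\{0,\delta_{n+1}+\alpha_{n+2}-2e\}\big)^*,\qquad k_5=(R_{n+3}-2e)^*.
\end{align*}
Then $u_n(M)=\max\{k_1,\dots,k_5\}$, where $k_3$, $k_4$, $k_5$ are left out whenever the inequality in {\rm(iii), (iv)(1), (iv)(2)}, respectively, is not required.

In particular, let $s_1\le\dots\le s_m$ be the orders of the Jordan scales of $M$, listed with multiplicity. If $m\ge n+3$, then $u_n(M)\le s_{n+3}+e$, and this bound is attained for every $n$ and $F$.
\end{cor}

The bound in \cite[Proposition 3.4]{KMVY} is $u_1(M)\le s_4+2e+1$.

A \emph{testing set} for a family of lattices is a set $\mathcal T$ of lattices such that any lattice represents the whole family if and only if it represents every member of $\mathcal T$. For the integral lattices of rank $n$, the maximal lattices form a testing set \cite[Theorem 1.2]{HH}, and each of them has the shape $\bH^r\perp J$ with $\rk J\le4$. Our second result says that this shape suffices for every family.

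Let $\cJ$ be the set of isometry classes of lattices of rank at most $4$, the zero lattice included, whose Jordan scales are among $\p^{-2e-1},\dots,\p^{-1},\cO$. It is a finite set depending only on $F$. Call a lattice \emph{basic} if it is isometric to $(\bH^r\perp J)^{(\pi^k)}$ with $r\ge0$, $k\in\mathbb Z$ and $J\in\cJ$.

\begin{thm}\label{thm:basic}
Let $M$ and $N$ be any lattices. Then $M$ represents $N$ if and only if it represents every basic sublattice of $N$. This becomes false if $4$ is replaced by $3$ in the definition of $\cJ$.
\end{thm}

\begin{thm}\label{thm:test}
Let $n\ge1$.
\begin{itemize}
\item[(i)] Every family of integral lattices of rank at most $n$ contains a testing set with at most $(n+2)|\cJ|$ members. Some such families contain no testing set with fewer than $n$ members.
\item[(ii)] Let $L$ be any lattice of rank at least $n$. It has a good BONG $\bong{c_1,c_2,\dots}$ such that $L_n=\bong{c_1,\dots,c_n}$ satisfies $\alpha_i(L_n)=\alpha_i(L)$ for $i<n$. A testing set for the sublattices of $L$ of rank $n$ consists of $L_n$ and the lattices
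\[
(\bH^r\perp J)^{(\pi^k)}\ne0,\qquad J\in\cJ,\quad n-2\le2r+\rk J\le n,
\]
where $k$ is the least even or the least odd integer, if there is one, for which $L$ represents this lattice. This set has at most $4|\cJ|+1$ members, independently of $L$ and $n$.
\end{itemize}
\end{thm}

Part (ii) covers $n$-universality (take $L=\bH^n$), classic $n$-universality (take $L$ classic $n$-universal) and the $n$-ADC property (take $L$ maximal on $FM$). For general $L$ the answer is a finite test, each step of which is decided by Theorem \ref{thm:beli}, rather than a list of inequalities. We do not claim that these testing sets are minimal. For positive definite lattices, finite testing sets exist by Kim, Kim and Oh \cite{KKO} and Chan and Oh \cite{CO}; the latter paper also studies the recovery of a lattice from its sublattices.

Section \ref{sec:bong} recalls Beli's theory and reduces his theorem to its conditions at the last index. Section \ref{sec:max} collects facts on maximal lattices and on the $T_i$. In Sections \ref{sec:even} and \ref{sec:odd} we test the maximal lattices of even and odd rank, following the strategy of \cite{HH}. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:main}, Theorem \ref{thm:basic} in Section \ref{sec:basic}, and Theorem \ref{thm:test} in Section \ref{sec:test}.

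\section{Good BONGs and representations}\label{sec:bong}

The facts in this and the next two paragraphs are due to Beli \cite{B03,B10}; a summary is in \cite[\S1]{B20}. Every lattice has a good BONG, and a BONG determines its lattice. An orthogonal basis with values $a_1,\dots,a_m$ of orders $R_1,\dots,R_m$ is a good BONG of a lattice $M$ if and only if, for all $i$,
\begin{equation}\label{eq:good}
R_i\le R_{i+2},\qquad R_{i+1}-R_i\ge-2e,\qquad R_{i+1}-R_i+d(-a_ia_{i+1})\ge0 .
\end{equation}
In particular $R_{i+1}-R_i$ is positive if it is odd. We have $\fn M=\p^{R_1}$, $\ord\fs M=\min\{R_1,(R_1+R_2)/2\}$, $\det M=a_1\cdots a_m$ and $M^\#\cong\bong{a_m^{-1},\dots,a_1^{-1}}$. Each \emph{initial segment} $\bong{a_1,\dots,a_i}$ is a sublattice of $M$. If $R_i\le R_{i+1}$, then $M=\bong{a_1,\dots,a_i}\perp\bong{a_{i+1},\dots,a_m}$. If $R_i\ge R_{i+1}$, then $\bong{a_i,a_{i+1}}$ is modular. Replacing a block of consecutive vectors by another good BONG of the lattice they determine gives a good BONG of $M$.

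For $1\le i<m$, the number $\alpha_i=\alpha_i(M)$ is the minimum of $(R_{i+1}-R_i)/2+e$ and the numbers
\begin{equation}\label{eq:terms}
R_{i+1}-R_l+d(-a_la_{l+1})\quad(l\le i),\qquad R_{l+1}-R_i+d(-a_la_{l+1})\quad(l\ge i).
\end{equation}
The $R_i$ and $\alpha_i$ are invariants of $M$, and $\alpha_i(M^\#)=\alpha_{m-i}(M)$. The sequences $R_i+\alpha_i$ and $R_{i+1}-\alpha_i$ are nondecreasing. We have $\alpha_i\ge0$, with equality exactly when $R_{i+1}-R_i=-2e$. The numbers $\alpha_i-2e$ and $R_{i+1}-R_i-2e$ have the same sign, and $\alpha_i\in\mathbb Z$ if $\alpha_i\le2e$. If $\alpha_i<2e$, then $\alpha_i\ge R_{i+1}-R_i$, with equality exactly when $R_{i+1}-R_i$ is odd.

Let $N\cong\bong{b_1,\dots,b_n}$ be a second lattice, with $S_i=\ord b_i$ and $\beta_i=\alpha_i(N)$. All BONGs below are good. Write $a_{i,l}=a_i\cdots a_l$ and
\[
d[ca_{1,i}b_{1,l}]=\min\{d(ca_{1,i}b_{1,l}),\alpha_i,\beta_l\},\qquad d[ca_{i,l}]=\min\{d(ca_{i,l}),\alpha_{i-1},\alpha_l\}.
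\]
These numbers do not depend on the BONGs, they obey the domination principle, and
\begin{equation}\label{eq:alpha}
\alpha_i=\min\{(R_{i+1}-R_i)/2+e,\ R_{i+1}-R_i+d[-a_{i,i+1}]\}.
\end{equation}
For $1\le i\le\min\{m-1,n\}$ put
\begin{multline*}
A_i=A_i(M,N)=\min\{(R_{i+1}-S_i)/2+e,\ R_{i+1}-S_i+d[-a_{1,i+1}b_{1,i-1}],\\ R_{i+1}+R_{i+2}-S_{i-1}-S_i+d[a_{1,i+2}b_{1,i-2}]\},
\end{multline*}
omitting the last term if $i=1$ or $i=m-1$.

\begin{thm}[Beli]\label{thm:beli}
We have $N\to M$ if and only if $FN\to FM$ and the following hold for $1\le i\le n$.
\begin{itemize}
\item[(B1)] $R_i\le S_i$, or $1<i<m$ and $R_i+R_{i+1}\le S_{i-1}+S_i$.
\item[(B2)] If $i<m$, then $d[a_{1,i}b_{1,i}]\ge A_i$.
\item[(B3)] If $i+2\le m$, $R_{i+2}>S_i$ and $d[-a_{1,i+1}b_{1,i-1}]+d[-a_{1,i+2}b_{1,i}]>2e+S_i-R_{i+2}$, then $[b_1,\dots,b_i]\to V_{i+1}$.
\item[(B4)] If $i+3\le m$ and $R_{i+3}>S_i+2e$, then $[b_1,\dots,b_i]\to V_{i+2}$.
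\end{itemize}
\end{thm}

This is \cite[Theorem 4.5]{B06}, proved in \cite[Theorem 2.1]{B19}, with (B3) and (B4) in the forms given in \cite[\S1.5, Remarks 1 and 3]{B20}. Note that $N\to M$ implies
\begin{equation}\label{eq:first}
R_1\le S_1\quad\text{and, if $n\ge2$,}\quad R_1+R_2\le S_1+S_2 .
\end{equation}

The next three lemmas use Beli's techniques from \cite{B10,B19}. We prove them in the form needed here.

\begin{lem}\label{lem:move}
Let $1\le i<n$ and suppose $\beta_i<(S_{i+1}-S_i)/2+e$. Then $N$ has a good BONG with $\beta_i=S_{i+1}-S_i+d(-b_ib_{i+1})$, and a second good BONG $\bong{b_1',\dots,b_n'}$ with $d(b_{1,i}b'_{1,i})=\beta_i$.
\end{lem}
\begin{proof}
Among all good BONGs and all $l$ for which the $l$-th number in \eqref{eq:terms} equals $\beta_i$, choose a pair with $|l-i|$ minimal. Write $d_l=d(-b_lb_{l+1})$ and $\rho=S_{l+1}-S_l+d_l\ge0$. As $S_l+S_{l+1}$ is nondecreasing in $l$, the hypothesis gives $\rho<(S_{l+1}-S_l)/2+e$, that is, $\rho+d_l<2e$. So $d_l<2e$, whence $d_l\equiv S_{l+1}-S_l+1\pmod2$ and $\rho$ is odd.

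Take a unit $\eta$ with $d(\eta)=\rho$. Multiplication by $(-b_lb_{l+1})^\#$ does not change $d(\eta)$, so we may assume $(\eta,-b_lb_{l+1})=1$. Theorem \ref{thm:beli} in rank $2$ gives $\bong{b_l,b_{l+1}}\cong\bong{\eta b_l,\eta b_{l+1}}$. This substitution yields a new good BONG of $N$.

If $l>i$, minimality gives $d_{l-1}>\rho$. In the new BONG $d_{l-1}=\rho$, so the $(l-1)$-th number equals $\beta_i$, a contradiction. The case $l<i$ is excluded in the same way, using $d_{l+1}$. Hence $l=i$ and $\rho=\beta_i$, and the two BONGs are as required.
\end{proof}

Below, $F^2$ denotes the set of squares in $F$, including $0$.

\begin{lem}\label{lem:values}
Let $c\in F^\times$ and $w\in\mathbb Z$.
\begin{itemize}
\item[(i)] If $R_1+\min\{d(ca_1),\alpha_1\}\ge w$, then $Q(M)\subseteq cF^2+\p^w$.
\item[(ii)] The converse holds if $2\fs M\subseteq\p^w$.
\end{itemize}
\end{lem}
\begin{proof}
An element $b\ne0$ lies in $cF^2+\p^w$ if and only if $\ord b+d(cb)\ge w$. So we may assume $m\ge2$. If $b\in Q(M)$, then (B2) and \eqref{eq:alpha} give $d(a_1b)\ge A_1(M,\langle b\rangle)\ge\alpha_1+R_1-\ord b$. Now (i) follows by domination.

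In (ii) we have $R_1+d(ca_1)\ge w$ for every good BONG. If $\alpha_1=(R_2-R_1)/2+e$, then $R_1+\alpha_1\ge\ord(2\fs M)\ge w$. Otherwise Lemma \ref{lem:move} gives two BONGs with $\alpha_1=d(a_1a_1')\ge w-R_1$.
\end{proof}

\begin{lem}\label{lem:same}
Suppose $N\to M$, $n\ge2$, $m\ge4$, $S_1=R_1$ and $S_2=R_2$. Then $d[a_{1,i}b_{1,i}]\ge\alpha_i$ for $i=1,2$.
\end{lem}
\begin{proof}
By (B2) it suffices to show $A_i\ge\alpha_i$. We have $A_1=\alpha_1$ by \eqref{eq:alpha}. So $d[a_1b_1]\ge\alpha_1\ge d[-a_{2,3}]$, and hence $d[-a_{1,3}b_1]\ge d[-a_{2,3}]$. Thus the first two terms of $A_2$ are at least $\alpha_2$. By domination and \eqref{eq:good}, the third is at least
\[
\min\{R_3-R_1+d[-a_{1,2}],\,R_4-R_2+d[-a_{3,4}]\}\ge R_3-R_2+\min\{\alpha_1,\alpha_3\}\ge\alpha_2.\qedhere
\]
\end{proof}

Suppose $n<m$. We say that $N$ \emph{passes} (with respect to $M$) if (B1)--(B4) hold at the single index $i=n$. Put $c=(-1)^{\lfloor n/2\rfloor}b_{1,n}$ and, when they are defined,
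\begin{align*}
\theta_0&=d[a_{1,n}b_{1,n}]=\min\{d(D_nc),\alpha_n\},&\theta_1&=d[-a_{1,n+1}b_{1,n-1}],\\
\theta_3&=d[-a_{1,n+2}b_{1,n}]=\min\{d(D_{n+2}c),\alpha_{n+2}\},&\theta_2&=d[a_{1,n+2}b_{1,n-2}],
\end{align*}
and $\sigma=R_{n+1}+R_{n+2}-S_{n-1}-S_n$. With undefined terms and conditions omitted, passing means:
\begin{itemize}
\item[(L1)] $R_n\le S_n$ or $R_n+R_{n+1}\le S_{n-1}+S_n$;
\item[(L2)] $\theta_0\ge A_n=\min\{(R_{n+1}-S_n)/2+e,\ R_{n+1}-S_n+\theta_1,\ \sigma+\theta_2\}$;
\item[(L3)] if $R_{n+2}>S_n$ and $\theta_1+\theta_3>2e+S_n-R_{n+2}$, then $FN\to V_{n+1}$;
\item[(L4)] if $R_{n+3}>S_n+2e$, then $FN\to V_{n+2}$.
\end{itemize}

\begin{prop}\label{prop:last}
Suppose $n<m$ and $FN\to FM$. Then $N\to M$ if and only if all initial segments of all good BONGs of $N$, including $N$ itself, pass.
\end{prop}
\begin{proof}
Necessity follows from Theorem \ref{thm:beli}. Conversely, let $i<n$ and $N_i=\bong{b_1,\dots,b_i}$. Since $\alpha_l(N_i)\ge\beta_l$, the numbers $d[\,\cdot\,]$ for $N_i$ are at least those for $N$. As $N_i$ passes, (B1), (B3) and (B4) hold for $N$ at $i$, and
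\[
\min\{d(a_{1,i}b_{1,i}),\alpha_i\}\ge A_i(M,N_i)\ge A_i
\]
for every good BONG of $N$. It remains to show $\beta_i\ge A_i$.

If $\beta_i<(S_{i+1}-S_i)/2+e$, this follows from Lemma \ref{lem:move} by domination. Let $\beta_i=(S_{i+1}-S_i)/2+e$ and use (B1) at $i+1$. If $R_{i+1}\le S_{i+1}$, then $A_i\le(R_{i+1}-S_i)/2+e\le\beta_i$. Otherwise $R_{i+1}+R_{i+2}\le S_i+S_{i+1}$, and
\[
A_i\le R_{i+1}-S_i+\alpha_{i+1}\le(R_{i+1}+R_{i+2})/2+e-S_i\le\beta_i.\qedhere
\]
\end{proof}

\section{Maximal lattices and the invariants $T_i$}\label{sec:max}

As in \cite{HH}, let $W_1^n(c)$ be $\HH^{(n-2)/2}\perp[1,-c]$ for even $n$ and $\HH^{(n-1)/2}\perp[c]$ for odd $n$. Let $W_2^n(c)$ be the other space with the same dimension and determinant. It exists unless $n=1$, or $n=2$ and $c$ is a square. We use the following consequences of \cite[\S63]{OM}; compare \cite[Proposition 3.5, Lemmas 3.13 and 3.14]{HH}.
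\begin{itemize}
\item[(W1)] If $W_2^n(c)$ exists, a space of dimension $n+1$ represents exactly one of $W_1^n(c)$ and $W_2^n(c)$.
\item[(W2)] $W_\nu^{n+2}(c)$ represents all spaces of dimension $n$, with the single exception of $W_{3-\nu}^n(c)$ when this exists.
\item[(W3)] For even $n$, $W_1^{n+1}(c)$ represents $W_1^n(\Delta)$ if and only if $\ord c$ is even. For odd $n$, both $W_1^{n+1}(1)$ and $W_1^{n+1}(\Delta)$ represent $W_1^n(\varepsilon)$ for all units $\varepsilon$.
\end{itemize}

Let $N$ be an $\cO$-maximal lattice on $W_\nu^n(c)$. By \cite[Proposition 3.7 and Lemma 3.11]{HH}, $S_1,\dots,S_{n-2}$ are $0,-2e,0,-2e,\dots$, and $S_{n-1},S_n$ are as follows. For $n=1$ only type 4 occurs, and $S_{n-1}$ is ignored.
\[
\begin{array}{c|c|l|c|c}
n&\text{type}&FN&S_{n-1}&S_n\\\hline
\text{even}&1&W_1^n(1),\ W_1^n(\Delta)&0&-2e\\
&2&W_2^n(1),\ W_2^n(\Delta)&1&1-2e\\
&3&W_\nu^n(c),\ d(c)<2e&0&1-d(c)\\\hline
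\text{odd}&4&W_1^n(c);\ \ W_2^n(c),\ \ord c\text{ odd}&-2e&\ord c\bmod2\\
&5&W_2^n(c),\ \ord c\text{ even}&2-2e&0
\end{array}
\]

\begin{lem}\label{lem:theta}
Let $N$ be maximal, and let $FM$ be $n$-universal.
\begin{itemize}
\item[(i)] If $n$ is even, then $\min\{\theta_2,2e\}=\delta_{n+2}$. Moreover $\beta_{n-1}=0$ in types $1$ and $2$, and $\beta_{n-1}=1$ in type $3$.
\item[(ii)] In type $4$, $\min\{\theta_1,2e\}=\delta_{n+1}$. In type $5$, $\theta_1=\min\{\delta_{n+1},2e-1\}$.
\end{itemize}
\end{lem}
\begin{proof}
If $S_{l+1}-S_l=-2e$, then $d[-b_{l,l+1}]\ge2e$ by \eqref{eq:alpha}. Hence $d[(-1)^{l/2}b_{1,l}]\ge2e$ for $l=n-2$ in types 1--3, for $l=n-1$ in type 4, and for $l=n-3$ in type 5. In type 3 it follows that $d(-b_{n-1}b_n)=d(c)$, so $0<\beta_{n-1}\le1$. In type 5 we have $\beta_{n-2}=1$ and $\beta_{n-1}=2e-1$, so $d[-b_{n-2,n-1}]=2e-1$ by \eqref{eq:alpha}; also $\theta_1\le\beta_{n-1}$. The assertions now follow by domination.
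\end{proof}

\begin{lem}\label{lem:T}
We have $T_l\le T_{l+2}$ for all $l$, and $T_l\le T_{l+1}$ for even $l$. For even $i$ with $0\le i\le m-2$:
\begin{itemize}
\item[(a)] $R_{i+1}\le T_{i+1}$ and $2R_{i+1}\le T_{i+1}+T_{i+2}$;
\item[(b)] if $\delta_{i+2}=2e$, then $T_{i+1}\le T_{i+2}$.
\end{itemize}
\end{lem}
\begin{proof}
For even $l$, the inequality $T_l\le T_{l+1}$ follows from $\delta_l\le\alpha_l\le(R_{l+1}-R_l)/2+e$. Put $x=d[-a_{i+1,i+2}]$. By domination, $\delta_i\ne\delta_{i+2}$ implies $x=\min\{\delta_i,\delta_{i+2}\}$. By \eqref{eq:alpha} and monotonicity we have, whenever the terms exist,
\[
x\ge R_{i+1}-R_{i+2},\qquad R_i+\alpha_i\le R_{i+2}+x,\qquad R_{i+3}-\alpha_{i+2}\ge R_{i+1}-x .
\]
The inequality $T_i\le T_{i+2}$ is clear if $\delta_i\le\delta_{i+2}$. Otherwise $x=\delta_{i+2}$, and it follows from the second inequality. Likewise $T_{i+1}\le T_{i+3}$ is clear if $\delta_i\ge\delta_{i+2}$, and otherwise follows from the third.

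The first part of (a) is clear. The second says $R_{i+2}-R_{i+1}+2e+\delta_{i+2}-\delta_i\ge0$. This follows from \eqref{eq:good} if $\delta_{i+2}\ge\delta_i$, and from $\delta_{i+2}=x\ge R_{i+1}-R_{i+2}$ if not. In (b), $\delta_i$ is $2e$ or $x$. So $\delta_i\ge R_{i+1}-R_{i+2}$, which is the claim.
\end{proof}

\section{The conditions for even $n$}\label{sec:even}

In this section $n=j\ge2$ is even and $FM$ is $n$-universal. Here and in the next two sections, (i)--(iv) are the conditions of Theorem \ref{thm:main}.

By (W2), $V_{n+2}$ fails to represent exactly one space of dimension $n$, unless $n=2$ and $V_4\cong\HH^2$. The table shows that a maximal lattice on that space has $S_n+2e=\mu(V_{n+2})$. Hence
\begin{equation}\label{eq:L4even}
\text{(L4) holds for all maximal $N$ of rank $n$}\iff\text{(iii) holds}.
\end{equation}

\begin{lem}\label{lem:evennec}
If $M$ is $n$-universal, then {\rm(i)--(iii)} hold.
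\end{lem}
\begin{proof}
Condition (iii) follows from \eqref{eq:L4even}. For one of the two lattices of type 1 we have $\theta_0=\delta_n$. For it $\theta_1=0$ and $\theta_2\ge\delta_{n+2}$, so (L2) gives
\[
\delta_n\ge\min\{R_{n+1}/2+2e,\ R_{n+1}+2e,\ R_{n+1}+R_{n+2}+2e+\delta_{n+2}\}.
\]
If the first term is at most $\delta_n$, then $R_{n+1}\le0$, so the second is at most $\delta_n$ too. The second and third terms are $T_{n+1}+\delta_n$ and $T_{n+1}+T_{n+2}+\delta_n$. This proves (i).

Let $N$ be of type 1 or 2, so that $\theta_3\ge\delta_{n+2}$. If $T_{n+2}>S_n+2e$, the hypotheses of (L3) hold, and so $FN\to V_{n+1}$. Thus if $T_{n+2}\ge1$, then $V_{n+1}$ represents $\HH^{n/2}$ and $W_1^n(\Delta)$, and by (W3) it is $\HH^{n/2}\perp[\varepsilon]$ for a unit $\varepsilon$. If $T_{n+2}\ge2$, it also represents $W_2^n(\Delta)$, contrary to (W1). This proves (ii).
\end{proof}

\begin{lem}\label{lem:evensuf}
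Suppose that {\rm(i)--(iii)} hold. Then the conditions of Theorem \ref{thm:main} hold for $n-1$, and every maximal lattice $N$ of rank $n$ passes.
\end{lem}
\begin{proof}
From (i), (ii) and Lemma \ref{lem:T} we obtain
\begin{equation}\label{eq:cons}
R_{n+1}\le0,\quad T_n\le0,\quad R_n+R_{n+1}+2e=T_n+T_{n+1}\le0,\quad R_{n+2}\le1 .
\end{equation}
Condition (i) for $n-1$ follows from $T_l\le T_{l+2}$, and (ii)--(iv) for $n-1$ follow from \eqref{eq:cons}.

Since $S_{n-1}+S_n\ge-2e$, \eqref{eq:cons} gives (L1), and \eqref{eq:L4even} gives (L4). Put $g=\min\{d(c),2e\}$. By the table and Lemma \ref{lem:theta},
\[
\theta_1\le\beta_{n-1}\le\min\{S_n+g,\,2e-g\},
\]
and $S_n+g$ is $0$ in type 1 and $1$ in types 2 and 3.

For (L2), note that $\theta_0\ge\min\{\delta_n,g\}$ and $A_n\le R_{n+1}+g\le g$. So we need only $A_n\le\delta_n$. If $T_{n+1}\le0$, then $A_n\le R_{n+1}+2e\le\delta_n$. Otherwise $T_{n+2}\le-T_{n+1}<T_{n+1}$, so $\delta_{n+2}<2e$ by Lemma \ref{lem:T}(b). Then $\theta_2=\delta_{n+2}$, and
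\[
A_n\le\sigma+\theta_2\le T_{n+1}+T_{n+2}+\delta_n\le\delta_n .
\]

For (L3), suppose first that $T_{n+2}\le S_n+g$. If $R_{n+2}>S_n$, then $\delta_{n+2}<g$, so $\theta_3=\delta_{n+2}$ and
\[
\theta_1+\theta_3\le2e-g+\delta_{n+2}\le2e+S_n-R_{n+2}.
\]
Thus (L3) is vacuous. In the remaining case $T_{n+2}=1$ and $N$ has type 1. Then $FN\to V_{n+1}$ by (ii) and (W3).
\end{proof}

\section{The conditions for odd $n$}\label{sec:odd}

Now let $n=j+1$ be odd, let $FM$ be $n$-universal, and write $\delta=\delta_{n+1}$. By Lemma \ref{lem:theta}, $\theta_1=\delta$ for every maximal $N$ of rank $n$ if $\delta<2e$. By (W2), a space of dimension $n$ not represented by $V_{n+2}$ has $c=D_{n+2}$, and its maximal lattice has $S_n=p$. Such a space exists unless $n=1$ and $V_3$ is isotropic. Hence
\begin{equation}\label{eq:L4odd}
\text{(L4) holds for all maximal $N$ of rank $n$}\iff\text{(iv)(2) holds}.
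\end{equation}

\begin{lem}\label{lem:oddnec}
If $M$ is $n$-universal, then {\rm(i)--(iv)} hold.
\end{lem}
\begin{proof}
Condition (iv)(2) follows from \eqref{eq:L4odd}.

Let $n\ge3$. As $M$ is $(n-1)$-universal, Lemma \ref{lem:evennec} gives (i)--(iii). Suppose (iv)(1) fails. Then $R_{n+2}>p$ and $\delta+\alpha_{n+2}>2e+p-R_{n+2}$. By (W1) there is a maximal $N$ with $c=D_{n+2}$ and $FN\not\to V_{n+1}$. It has $S_n=p$ and $\theta_3=\alpha_{n+2}$. If $\delta<2e$, then $\theta_1=\delta$ and (L3) fails. If $\delta=2e$, then $\ord D_{n+1}$ is even, so $R_{n+2}\equiv p\pmod2$ and $R_{n+2}\ge p+2$. Since $\theta_1\ge2e-1$, (L3) fails again. So (iv)(1) holds.

Let $n=1$. Then $T_1=R_1\le0$, which is (i). Take $N=\langle\pi^s\rangle$ with $s\in\{0,1\}$ and $s\not\equiv R_1\pmod2$. Then $\theta_0=0$, and (L2) says $T_2\le s$. This gives (ii). For (iii) and (iv)(1) we may assume that $V_2$ is anisotropic, so $d(D_2)\le2e$.

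\emph{Case I: $\delta<d(D_2)$.} Then $\delta=\alpha_2<2e$, so $R_3\le R_2+\alpha_2=T_2\le1$. Both conditions are clear if $R_3\le0$. If $R_3=1$, then $R_3-R_2=\alpha_2$ is odd, and $R_1$ is even by (ii). So $p=1$ and $\mu(V_2)\ge1$, and both conditions hold.

\emph{Case II: $\delta=d(D_2)<2e$.} The space $V_2$ fails to represent one of $D_3$ and $D_3D_2^\#$. The corresponding maximal unary lattice has $S_1=p$, $\theta_1=\delta$ and $\theta_3\ge\min\{2e-\delta,\alpha_3\}$. So (L3) gives (iv)(1). Hence $R_3+\delta\le2e+1$, which is (iii).

\emph{Case III: $\delta=d(D_2)=2e$.} Then $\mu=\mu(V_2)$ is $0$ or $1$, and $V_2$ does not represent $\pi^\mu$. For $N=\langle\pi^\mu\rangle$ we have $\theta_1=2e$, so (L3) gives $R_3\le\mu$, which is (iii). As $R_3\equiv p\pmod2$, we get $R_3\le p$, which is (iv)(1).
\end{proof}

\begin{lem}\label{lem:oddsuf}
If {\rm(i)--(iv)} hold, then every maximal lattice $N$ of rank $n$ passes.
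\end{lem}
\begin{proof}
Put $s=S_n\in\{0,1\}$. By (i) and Lemma \ref{lem:T}(a), $R_n\le0$, which gives (L1). Condition (L4) follows from \eqref{eq:L4odd}.

We have $A_n\le T_{n+1}-s$ if $\delta<2e$, and $A_n\le(T_{n+1}-s)/2$ if $\delta=2e$. So (L2) is clear unless $T_{n+1}=1$ and $s=0$. In that case $\ord(D_nc)$ is even by (ii). Also $R_{n+1}=1-\delta>R_n-2e$, so $\alpha_n\ge1$. Hence $\theta_0\ge1\ge A_n$.

Condition (L3) is trivial if $n=1$ and $V_2$ is isotropic. So assume the inequality in (iv)(1), and suppose that
\begin{equation}\label{eq:hyp}
R_{n+2}>s,\qquad\theta_1+\theta_3>2e+s-R_{n+2}.
\end{equation}
Note that $\theta_3\le\alpha_{n+2}$, and that $\theta_3=0$ if $s\ne p$.

Let $\delta<2e$, so $\theta_1=\delta$. If $s=p$, then \eqref{eq:hyp} contradicts (iv)(1). If $s\ne p$, the two together force
\[
s=0,\qquad p=1,\qquad R_{n+2}+\delta=2e+1,\qquad\alpha_{n+2}=0 .
\]
Then $R_{n+2}=R_{n+3}+2e\ge R_{n+1}+2e$, so $\alpha_{n+1}\ge2e$. Hence $\delta=d(D_{n+1})\equiv\ord D_{n+1}+1\pmod2$. This gives $p\equiv\delta+1+R_{n+2}\equiv0\pmod2$, a contradiction.

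So $\delta=2e$. Then (iv)(1) says $R_{n+2}\le p$, whence $s=0$ and $R_{n+2}=p=1$. Now \eqref{eq:hyp} gives $\theta_1>2e-1$. So $N$ has type 4, and $FN\cong W_1^n(\varepsilon)$ for a unit $\varepsilon$. By (iii), $V_{n+1}$ is $W_1^{n+1}(1)$ or $W_1^{n+1}(\Delta)$. Thus $FN\to V_{n+1}$ by (W3).
\end{proof}

\section{Proof of the criterion and of the formula for $u_n(M)$}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M$ is $n$-universal, so is $FM$, and the conditions hold by Lemmas \ref{lem:evennec} and \ref{lem:oddnec}.

For the converse we use induction on $n$. If $n\ge2$, the conditions for $n$ imply those for $n-1$: trivially for odd $n$, and by Lemma \ref{lem:evensuf} for even $n$. So all integral lattices of rank less than $n$ are represented by $M$, and therefore pass. A maximal lattice of rank $n$ passes by Lemma \ref{lem:evensuf} or \ref{lem:oddsuf}, so it is represented by Proposition \ref{prop:last}. Every integral lattice lies in a maximal one \cite[82:18]{OM}, so $M$ is $n$-universal.
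\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:u}]
We have $k\ge u_n(M)$ exactly when $M^{(\pi^{-k})}$ is $n$-universal. This scaling lowers all $R_i$ and $T_i$ by $k$, fixes the $\alpha_i$ and $\delta_i$, and changes the parity of $\ord D_i$ by $k$ for odd $i$. So (i) and (ii) become $k\ge k_1$ and $k\ge k_2$.

Condition (iii) becomes $R_{j+3}-k\le\mu(V_{j+2}^{(\pi^k)})$. If $d(D_{j+2})<2e$, the right side does not depend on $k$. Otherwise it is $0$ or $1$, so only $k=R_{j+3}-1$ is in question. As $\mu$ is unchanged under scaling by units, (iii) means $k\ge k_3$. Each inequality in (iv) says that the least integer $k'\ge k$ with $k'\equiv p\pmod2$ is at least the relevant number $z$. This means $k\ge z^*$, and the formula follows.

For the bound, split $M$ at every $i$ with $R_i\le R_{i+1}$. By \eqref{eq:good}, the pieces are unary or binary modular, with nondecreasing orders of scale, and $R_i\le s_i+e$ and $R_{i-1}+R_i\le2s_i$. Hence $k_3,k_4,k_5\le s_{n+3}+e$. By Lemma \ref{lem:T}, $k_1$ and $k_2$ are at most
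\[
\lceil(T_{j+2}+T_{j+3})/2\rceil=\lceil(R_{j+2}+R_{j+3})/2\rceil+e\le s_{n+3}+e .
\]
Equality holds for $M=\bH^{n+1}$, where $u_n(M)=0$ and $s_{n+3}=-e$.
\end{proof}

\section{Reduction to basic lattices}\label{sec:basic}

We shall show that a lattice which is minimal among those that do not pass is basic. The following lemma produces the hyperbolic planes. It extends the fact that a unimodular lattice of rank at least $5$ is split by $A(0,0)$ \cite[93:18]{OM}.

\begin{lem}\label{lem:split}
Let $K=U\perp X$ with $\fs(U^\#)\subseteq\p$ and $\fs X\subseteq\cO$, where $U$ may be zero. Put
\[
G=U^\#\perp X,\qquad\fg=Q(G)+2\cO,\qquad\fk=\pi^2\fg+2\p .
\]
Assume that
\begin{itemize}
\item[(a)] $Q(u)\notin\fk$ for every primitive $u\in U^\#$;
\item[(b)] $X$ is maximal among the lattices $\tilde X$ on $FX$ with $\fs\tilde X\subseteq\cO$ and $Q(\tilde X)\subseteq\fg$.
\end{itemize}
Then $K^\#$ is basic.
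\end{lem}
\begin{proof}
Let $q=|\cO/\p|$. Write $G=A(0,0)^r\perp G'$ with $r$ maximal. Write $G'=G_0\perp G_1$ and $X=X_0\perp X_1$, where $G_0,X_0$ are unimodular or zero and $G_1,X_1$ have scale in $\p$. Put $Z=\p G_0\perp G_1$ and
\[
\fh=Q(Z)+2\p=Q(\{z\in G:B(z,G)\subseteq\p\})+2\p .
\]
Note that $\fg=Q(G')+2\cO$. The sets $\pi^2\fg\subseteq\fk\subseteq\fh\subseteq\fg$ are compact open additive groups, stable under multiplication by squares of elements of $\cO$. Comparing Haar measures gives $[\fg:\pi^2\fg]=q^2$. Since every element of $\cO/\p$ is a square, $\fh\cap2\cO$ is $2\cO$ or $2\p$, and $\pi^2\fg\cap2\p$ is $2\p$ or $2\p^2$.

\emph{Step 1: the rank of $G_1$.} It equals $\rk U+\rk X_1$. The map $Q$ induces additive homomorphisms from $U^\#/\p U^\#$ and from $X_1/\p X_1$ to $\fh/\fk$. The first is injective by (a). No primitive $z\in X_1$ has $Q(z)\in\pi^2\fg$, since otherwise $X+\cO\pi^{-1}z$ would contradict (b). So the kernel of the second map is zero if $\fk=\pi^2\fg$. Otherwise $\fk/\pi^2\fg\cong2\p/2\p^2$, and $Q$ induces on the kernel an anisotropic quadratic form over $\cO/\p$; so the kernel has dimension at most $2$. In both cases
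\begin{equation}\label{eq:G1}
q^{\rk G_1}\le[\fh:\fk]^2[\fk:\pi^2\fg]^2 .
\end{equation}

\emph{Step 2: the rank of $G_0$.} Let $E$ and $E_1$ be the sets of $x\in G'$ with $Q(x)\in2\cO$ and $Q(x)\in2\p$, respectively. Then $E$ is a sublattice, and $Q$ induces an isomorphism $G'/E\cong\fg/2\cO$. If $x\in E_1$, $y\in E$ and $B(x,y)$ were a unit, then $\cO x+\cO y\cong A(0,0)$ would split $G'$ \cite[93:11]{OM}. So $B(E_1,E)\subseteq\p$. Hence $E_1$ is a sublattice and $Q/2$ is an anisotropic form on $E/E_1$, so $[E:E_1]\le q^2$.

Let $\bar E$ and $\bar E_1$ be the images in $G'/Z$, a nondegenerate bilinear space over $\cO/\p$ of dimension $\rk G_0$. The index of $\bar E$ is $[\fg:\fh+2\cO]$. As $\bar E_1$ is orthogonal to $\bar E$, also $|\bar E_1|\le[\fg:\fh+2\cO]$. If $2\cO\subseteq\fh$, any vector of $E$ can be moved into $E_1$ by adding a vector of $Z$, so $\bar E=\bar E_1$. In all cases, therefore, $[\bar E:\bar E_1]\le[\fh+2\cO:\fh]^2$. Multiplying these estimates gives
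\begin{equation}\label{eq:G0}
q^{\rk G_0}\le[\fg:\fh]^2 .
\end{equation}

\emph{Step 3.} By \eqref{eq:G1} and \eqref{eq:G0}, $\rk G'\le4$. Since $G\subseteq K$ and $B(G,K)\subseteq\cO$, the sublattice $A(0,0)^r$ splits $K$, with a complement of rank at most $4$. By (a), no Jordan component of $U^\#$ has scale in $2\p$. By Step 1, none of $X$ has scale in $2\p^2$. So the Jordan scales of $K^\#$ are among $\p^{-e-1},\dots,\p^e$. As $A(0,0)\cong\bH^{(\pi^e)}$, we get $K^\#\cong(\bH^r\perp J)^{(\pi^e)}$ with $J\in\cJ$.
\end{proof}

Until the end of the proof of Proposition \ref{prop:min}, assume that $m\ge n+3$ and that $N$ does not pass, while all its proper sublattices of rank $n$ do. Put
\[
K=N^\#\cong\bong{y_1,\dots,y_n},\quad y_i=b_{n+1-i}^{-1},\quad P_i=\ord y_i,\quad\gamma_i=\alpha_i(K)=\beta_{n-i}.
\]
Call a lattice $\tilde K$ on $FK$ \emph{bad} if $\tilde K^\#$ does not pass. Thus $K$ is a maximal bad lattice. A tilde marks the data of $\tilde K$ and $\tilde K^\#$. The numbers $\theta_0$ and $\theta_3$ depend only on $M$ and the space $FK$, while
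\begin{equation}\label{eq:thetas}
\theta_1=\min\{d(c_1y_1),\gamma_1,\alpha_{n+1}\},\qquad\theta_2=\min\{d(c_2y_{1,2}),\gamma_2,\alpha_{n+2}\},
\end{equation}
with $c_1=-a_{1,n+1}\det FK$ and $c_2=a_{1,n+2}\det FK$. If (L2) fails for $N$, then
\begin{equation}\label{eq:fail}
\theta_0<R_{n+1}-S_n+\alpha_{n+1}\le(R_{n+1}+R_{n+2})/2+e-S_n .
\end{equation}

\begin{lem}\label{lem:gap}
If $n\ge2$ and $P_2-P_1>2e$, then $N$ is basic.
\end{lem}
\begin{proof}
Write $K=\langle y_1\rangle\perp X$ with $\fn X=\p^{P_2}$. Let $\tilde X\supseteq X$ be $\p^{P_1+2e}$-maximal, and put $\tilde K=\langle y_1\rangle\perp\tilde X$. By \eqref{eq:good}, $y_1$ followed by a good BONG of $\tilde X$ is a good BONG of $\tilde K$. So $\tilde S_n=S_n$, $\tilde S_{n-1}\le S_n-2e$, $\tilde\gamma_1\ge2e$ and $\tilde\theta_1\ge\min\{\theta_1,2e\}$.

A failure of (L3) or (L4) is therefore inherited by $\tilde K^\#$. So is a failure of (L1), since $S_n<R_n$ gives $\tilde S_{n-1}+S_n<2R_n-2e\le R_n+R_{n+1}$. If (L2) fails, then $\theta_0\le2\theta_0<R_{n+1}-S_n+2e$, and $\theta_0\le2\theta_0<\tilde\sigma$ by \eqref{eq:fail}; hence $\theta_0<\tilde A_n$. Thus $\tilde K$ is bad, and $\tilde X=X$.

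So $X$ is $\p^{P_1+2e}$-maximal, with norm strictly smaller than $\p^{P_1+2e}$. By the table in Section \ref{sec:max}, it is unary of scale $\p^{P_1+2e+1}$ or binary $\p^{P_1+e+1}$-modular. Hence $N$ is basic, with $r=0$.
\end{proof}

Now let $n\ge3$ and $P_2-P_1\le2e$. Put
\[
f=d(-y_1y_2),\qquad\lambda=e-(P_2-P_1)/2,\qquad t_0=\min\{f,\gamma_2,\lambda\}.
\]
By \eqref{eq:alpha}, $\gamma_1=P_2-P_1+t_0$, so $t_0$ is a nonnegative integer. For $t\ge0$, call $\tilde K$ \emph{$t$-close} if
\[
\tilde P_1=P_1,\quad\tilde P_2=P_2,\quad\min\{d(y_1\tilde y_1),\tilde\gamma_1\}\ge\gamma_1,\quad\min\{d(y_{1,2}\tilde y_{1,2}),\tilde\gamma_2\}\ge t .
\]

\begin{lem}\label{lem:close}
One of the following holds.
\begin{itemize}
\item[(1)] Every $0$-close lattice is bad.
\item[(2)] We have $t_0=f$, and there is an integer $t$ with $f<t\le\gamma_2$ and $f+t\le2\lambda$ such that every $t$-close lattice is bad.
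\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:thetas}, every $0$-close lattice has $\tilde\theta_1\ge\theta_1$. Suppose that one of them, $\tilde K$, is not bad. Then $N$ can fail only (L2), and $\tilde\theta_2\le\theta_0-\sigma<\theta_2$. By \eqref{eq:alpha}, both $d[-y_{1,2}]$ and $d[-\tilde y_{1,2}]$ are at least $t_0$. So $\tilde\theta_2\ge\min\{\theta_2,t_0\}$, and
\begin{equation}\label{eq:t0}
t_0\le\theta_0-\sigma<\theta_2\le\gamma_2 .
\end{equation}

We claim that $t_0\le\theta_0$. Otherwise $\theta_2$ and $d[-b_{n-1,n}]=d[-y_{1,2}]$ both exceed $\theta_0$, so $d[-a_{n+1,n+2}]\le\theta_0$ by domination. Then \eqref{eq:fail} and \eqref{eq:alpha} give $\theta_0<R_{n+2}-S_n+\theta_0$, so $R_{n+2}>S_n$. As $\theta_1\le\gamma_1$ and (L2) fails,
\[
\theta_0<R_{n+1}-S_n+\gamma_1=R_{n+1}-S_{n-1}+t_0<\sigma+t_0,
\]
contrary to \eqref{eq:t0}. This proves the claim.

The right side of \eqref{eq:fail} is $\sigma/2+\lambda$. Hence $t_0+(\theta_0-\sigma)\le2\theta_0-\sigma<2\lambda$. With \eqref{eq:t0} this shows $t_0<\lambda$ and $t_0<\gamma_2$, so $t_0=f$. Put $t=\lfloor\theta_0-\sigma\rfloor+1$. Then $f<t$ and $f+t\le2\lambda$. In particular $t\le2e-\gamma_1\le2e$. Since $\gamma_2$ is an integer or exceeds $2e$, \eqref{eq:t0} gives $t\le\gamma_2$. Finally, any $t$-close lattice has $\tilde\theta_1\ge\theta_1$ and $\tilde\theta_2\ge\min\{\theta_2,t\}>\theta_0-\sigma$, so its dual fails (L2).
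\end{proof}

\begin{prop}\label{prop:min}
The lattice $N$ is basic.
\end{prop}
\begin{proof}
Unary lattices are basic, and so are binary ones with $P_2-P_1\le2e$. By Lemma \ref{lem:gap} we may thus assume $n\ge3$ and $P_2-P_1\le2e$. If Lemma \ref{lem:close}(1) holds, put $t=t_0$ and $\tau=0$. Otherwise take $t$ from (2) and put $\tau=t-f>0$. In both cases $t_0\le t\le\gamma_2$, and every $t$-close lattice is bad. From \eqref{eq:good} and $\gamma_2\le P_3-P_1+f$ we get $P_3\ge P_1+\tau$.

Scaling $M$ and $N$ by the same power of $\pi$, we may assume that
\[
P_1+P_2+\tau\in\{-1,0\}.
\]
Put $w=P_2+t$ and $h=\min\{w+2,e+1\}$. We have $2t\le2\lambda+\tau$ and $w-(f-P_1)\le P_1+P_2+\tau$. So
\begin{equation}\label{eq:w}
w\le e,\qquad w\le f-P_1 .
\end{equation}
If $\tau>0$, then $f-P_1\le w+1$ and $w+(f-P_1)=P_2-P_1+t+f\le2e$. Hence $f-P_1\le e$, and
\begin{equation}\label{eq:h}
f-P_1<h\qquad\text{if }\tau>0 .
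\end{equation}
For $v\le l\le v+e$, the set $\fG(v,l)=(y_2F^2+\p^l)\cap\p^v$ is an additive group, because $2\p^v\subseteq\p^l$. In particular it does not change if $y_2$ is replaced by $-y_2$.

The three cases below are exhaustive. In each we choose a splitting $K=U\perp X$ and check the hypotheses of Lemma \ref{lem:split}. For (b), we take $\tilde X\supseteq X$ on $FX$ with $\fs\tilde X\subseteq\cO$ and $Q(\tilde X)\subseteq\fg$, and show that $\tilde K=U\perp\tilde X$ is bad. This forces $\tilde X=X$.

\medskip
\noindent{\bf Case I: $\tau=0$ and $P_1\ge0$.} Here $P_2\le P_1$, so $P_2-P_1$ is even, $P_1+P_2=0$ and $\fs K=\cO$. Take $U=0$ and $X=K$. Since $w=P_1+\gamma_1\le e$, Lemma \ref{lem:values}(i) gives $\fg\subseteq(y_1F^2+\p^w)\cap\p^{P_1}$. So $\tilde P_1=P_1$. Also $\tilde P_1+\tilde P_2\ge0$, so $\tilde P_2=P_2$ by \eqref{eq:first}. By Lemma \ref{lem:values}(ii), $\tilde K$ is $0$-close. As $\tau=0$, it is bad.

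\medskip
\noindent{\bf Case II: $P_1<0\le P_2$.} Take $U=\langle y_1\rangle$ and $X=\bong{y_2,\dots,y_n}$. We have $P_2+P_3\ge-1$, and equality would make $P_3-P_2$ odd and negative. So $\fs X\subseteq\cO$. Since $\alpha_1(X)\ge\gamma_2\ge t$, Lemma \ref{lem:values}(i) gives $Q(X)\subseteq\fG(P_2,w)$. By \eqref{eq:w} and $-P_1\ge P_2$, this group also contains $Q(U^\#)$ and $2\cO$. Hence $\fg\subseteq\fG(P_2,w)$.

Let $\tilde X\cong\bong{\tilde y_2,\dots,\tilde y_n}$. Then $\tilde P_2=P_2$ and $\tilde P_3\ge-P_2\ge P_1+\tau$. So $\bong{y_1,\tilde y_2,\dots,\tilde y_n}$ is a good BONG of $\tilde K$. By Lemma \ref{lem:values}(ii), $d(y_2\tilde y_2)\ge t$ and $\alpha_1(\tilde X)\ge t$. Thus $d(-y_1\tilde y_2)\ge\min\{f,t\}=t-\tau$, and
\[
\tilde\gamma_2=\min\{\alpha_1(\tilde X),\,\tilde P_3-P_1+d(-y_1\tilde y_2)\}\ge t .
\]
Then \eqref{eq:alpha} gives $\tilde\gamma_1\ge P_2-P_1+\min\{\lambda,f,t\}\ge\gamma_1$. So $\tilde K$ is $t$-close, and (b) holds.

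For (a) it suffices to show $y_1^{-1}\notin\fk$. If $\tau=0$, then $-P_1\le P_2+1$, and $-2P_1\le P_2-P_1+1$ gives $-P_1\le e$. But $\fk\subseteq\p^{P_2+2}+2\p$. If $\tau>0$, then $-y_1^{-1}\notin y_2F^2+\p^h$ by \eqref{eq:h}, while the group $\fk$ lies in this set.

\medskip
\noindent{\bf Case III: $\tau>0$ and $P_2<0$.} Put $v=P_1+\tau\in\{-P_2-1,-P_2\}$. Then $P_3\ge v\ge0$ and $w-v=\gamma_1\ge0$. Take $U=\bong{y_1,y_2}$ and $X=\bong{y_3,\dots,y_n}$. Since $P_2<0$ and $P_1+P_2<0$, we have $\fs(U^\#)\subseteq\p$. If $n\ge4$, then $P_3+P_4\ge v+P_2\ge-1$. So $\fs X\subseteq\cO$, as in Case II.

We have $U^\#\cong\bong{y_2^{-1},y_1^{-1}}$, and
\[
-P_2+\alpha_1(U^\#)=f-P_1\ge w,\qquad P_3+\min\{d(-y_2y_3),\alpha_1(X)\}\ge P_2+\gamma_2\ge w .
\]
By Lemma \ref{lem:values}(i), $\fg\subseteq\fG(v,w)$.

To compute the invariants of $\tilde K$, put $X^+=\tilde X\perp\langle y_2^{-1}\rangle\cong\bong{y_3^+,\dots,y_{n+1}^+}$ and $K^+=U\perp X^+$, and let $P_i^+=\ord y_i^+$. Then $\fs X^+\subseteq\cO$, $v\le P_3^+\le-P_2$ and $P_4^+\ge-P_3^+\ge P_2$. So $\bong{y_1,y_2,y_3^+,\dots,y_{n+1}^+}$ is a good BONG of $K^+$. We have
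\[
(P_3^+-P_2)/2+e\ge\lambda+\tau/2\ge t,\qquad P_3^+-P_1+f\ge t .
\]
Since $Q(X^+)\subseteq\fG(v,w)$, Lemma \ref{lem:values}(ii) also gives
\[
P_3^+-P_2+\min\{d(-y_2y_3^+),\alpha_1(X^+)\}\ge t .
\]
By \eqref{eq:terms}, these inequalities show $\alpha_2(K^+)\ge t$. Then $\alpha_1(K^+)=\gamma_1$ by \eqref{eq:alpha}. As $K\subseteq\tilde K\subseteq K^+$, \eqref{eq:first} gives $\tilde P_1=P_1$ and $\tilde P_2=P_2$. Lemma \ref{lem:same}, applied to $\tilde K\to K^+$, shows that $\tilde K$ is $t$-close. So (b) holds.

For (a), suppose that $u\in U^\#$ is primitive and $Q(u)\in\fk$. We have $-P_2\le v+1$ and $-P_2\le f-P_1\le e$, so $\fk\subseteq\p^{1-P_2}$. Thus $u$ is not a norm generator of $U^\#$. It therefore forms a basis of $U^\#$ together with a norm generator $x$ with $Q(x)=y_2^{-1}$. The group $\fG(1,h)$ contains $Q(x)$, $\fk$ and $2\fs(U^\#)$, so it contains $Q(U^\#)$. Lemma \ref{lem:values}(ii) now gives $f-P_1\ge h$, contrary to \eqref{eq:h}.
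\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
Suppose $N\not\to M$. We must find a basic sublattice of $N$ which $M$ does not represent. Let $I$ be unimodular of rank $n+3$. If $M\perp I^{(\pi^k)}$ represented $N$ for all $k$, then by compactness the resulting linear maps from $N$ to $M$ would accumulate at a representation. Replacing $M$ by a suitable $M\perp I^{(\pi^k)}$, we may thus assume $m\ge n+3$. Then $FN\to FM$, and by Proposition \ref{prop:last} some sublattice of $N$, of rank $l$ say, does not pass.

A lattice of rank $l$ which does not pass has $S_l<\max\{R_l,R_{l+1}+2e,R_{l+2},R_{l+3}\}$, and $S_i\le S_l+2e$ for all $i\le l$. So the order of its determinant is bounded above. Hence there is a minimal one among the sublattices of $N$ of rank $l$ which do not pass. It is basic by Proposition \ref{prop:min}, and $M$ does not represent it.

For the last assertion, let $M=\bH^3$, and let $N$ be an integral lattice on the anisotropic quaternary space. Then $N\not\to M$ by (W2). No sublattice of $N$ is isotropic, and $M$ represents all integral lattices of rank at most $3$.
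\end{proof}

\section{Testing sets for arbitrary families}\label{sec:test}

\begin{proof}[Proof of Theorem \ref{thm:test}]
For every lattice $Y$ we have $Y^{(\pi^{k+2})}\to Y^{(\pi^k)}$.

(i) Fix $Y=\bH^r\perp J\ne0$ with $0\le r\le n/2$ and $J\in\cJ$, and fix a parity. The integers $k$ of this parity for which some member of the family represents $Y^{(\pi^k)}$ are bounded below. If there are any, choose a member which represents $Y^{(\pi^k)}$ for the least such $k$. In all we choose at most $(n+2)|\cJ|$ members. A lattice which represents them represents every basic sublattice of every member of the family. By Theorem \ref{thm:basic} it represents the whole family.

For the lower bound, start from $\langle\pi^4,\pi^8,\dots,\pi^{4n}\rangle$. Let $N_i$ be obtained by dividing the $i$-th entry by $\pi^2$, and $M_i$ by dividing all other entries by $\pi^2$. These diagonal bases are good BONGs. Then $M_i$ represents $N_l$ for all $l\ne i$. It does not represent $N_i$, since (B1) fails at $i$. So no proper subset of $\{N_1,\dots,N_n\}$ is a testing set for this family.

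(ii) For $n\ge2$, Lemma \ref{lem:move} gives a good BONG of $L$ with $\alpha_{n-1}(L_n)=\alpha_{n-1}(L)$; if the hypothesis of that lemma fails, any good BONG has this property. For $i<n\le l$ we then have
\[
\ord c_{l+1}+d(-c_lc_{l+1})\ge\ord c_{n-1}+\alpha_{n-1}(L_n)\ge\ord c_i+\alpha_i(L_n).
\]
By \eqref{eq:terms}, $\alpha_i(L)=\alpha_i(L_n)$ for all $i<n$.

Let $N\subseteq L$ have rank at most $n-3$. Then $FN\to FL_n$, and conditions (B1)--(B4) for $N\to L_n$ are identical to those for $N\to L$. So $N\to L_n$. Consequently, a lattice which represents the listed lattices represents all basic sublattices of $L$ of rank at most $n$. By Theorem \ref{thm:basic}, it represents all sublattices of rank $n$. Conversely, each listed lattice embeds in a sublattice of $L$ of rank $n$.

For each $J$ there are at most two values of $r$, and for each of these at most two values of $k$. This gives the bound $4|\cJ|+1$.
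\end{proof}

\end{document}
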